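\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ie}{{\rm i}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}
\begin{document}

\title{Inhomogeneous Fixed Point Ensembles:\\ The Scaling Law As An Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near the band centre of chiral and Bogoliubov-de Gennes systems, the density of states and the localization length often follow power laws $\rho\propto|E|^\mu$ and $\xi\propto|E|^{-\nu}$. Wegner's scaling law $\mu=d\nu-1$ has so far been checked model by model. Here one half of it is proved for all short-range lattice ensembles, in every dimension and symmetry class, with no smoothness assumption on the disorder: either the band centre is localized and $\nu=0$, or $\mu\le d\nu-1$. An extension of Ziman's chain attains the bound in every dimension, with continuously varying exponents. The opposite inequality is false in this generality.
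\end{abstract}

\section{Introduction}

In 1976 Wegner \cite{W76} distinguished two kinds of fixed points for a particle in a random medium. In the homogeneous ensemble the density of states stays finite. In the inhomogeneous ensemble one energy, $E=0$, is singled out, and the exponents of $\rho\propto|E|^\mu$ and $\xi\propto|E|^{-\nu}$ are predicted to obey
\be
\mu=d\nu-1. \label{law}
\ee
In 2010 he compared this with the available results and found agreement \cite{W10}. He also pointed out two gaps. In two dimensions $\xi$ is usually identified with a cross-over length, or defined through the density of states, so that (\ref{law}) is partly an assumption. Further, some ensembles combine a power law for $\rho$ with a finite $\xi$ and belong to neither type.

The earlier work bearing on these questions is as follows. For a single chain, $\rho$ determines $\xi$ by the Thouless relation \cite{Thouless}. Explicit results go back to Dyson \cite{Dyson} and Ziman \cite{Ziman}; for newer ones see \cite{KV,DSS,Bernard}. In general dimension there is the bound $\nu\ge2/d$ of Chayes, Chayes, Fisher and Spencer \cite{CCFS} for a finite-size length. It concerns a parameter of the disorder distribution and does not involve $\mu$. It fails for the energy at inhomogeneous fixed points, as Ziman's chain shows.

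Finite-volume criteria for localization are due to Fr\"ohlich and Spencer and their successors \cite{FS,Spencer,vDK}, and to Aizenman et al.\ \cite{ASFH,AENSS}. The latter also deduce localization from a very small density of states, as does Klopp \cite{Klopp}. These are the closest rigorous results known to me. They assume regular disorder, and they compare the density of states with a fixed power of the energy, not with the actual localization length. The idea of comparing it with $\xi^{-d}$ is that of the Thouless number \cite{ET}.

The object of this paper is a general inequality between the two quantities. It requires four definitions.

\head{Ensembles.} $H$ is a random self-adjoint operator on $\ZZ^d$ with finitely many orbitals per site and $\|H\|\le1$. Its law is translation invariant. For some integer $r\ge1$, $H(x,y)=0$ if $|x-y|>r$, and the rows $H(x,\cdot)$ belonging to two sets of sites at distance greater than $r$ are independent. Here $|x|$ is the maximum norm. We write $\Lambda_L(x)=\{y:|y-x|\le L\}$, $\Lambda_L=\Lambda_L(0)$, $\chi_L$ for the indicator of $\Lambda_L$, and $G(z)=(H-z)^{-1}$.

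\head{Density of states.} Let $P_\epsilon$ be the spectral projector of $H$ onto $[-\epsilon,\epsilon]$, and
\be
N(\epsilon)=\EE\,{\rm tr}\,P_\epsilon(0,0),\qquad
N^*(\epsilon)=|\ln\epsilon|^{-d-1}\sup_{t\le\epsilon}|\ln t|^{d+1}N(t).
\ee
For power laws $N\asymp\epsilon^{1+\mu}$ with $\mu>-1$ one has $N^*\asymp N$. The same holds for Dyson's singularity in $d=1$ and for Gade's in $d=2$.

\head{Localization length.} Call $\psi$ a solution in $\Lambda_L(x)$ at energy $z$ if $(H-z)\psi=0$ on $\Lambda_{L-r}(x)$. No boundary condition is imposed. Let $\tau_L(z)\le1$ be the least number such that
\be
\|\psi\|_{\Lambda_L}\le\tau_L(z)\,\|\psi\|_{\Lambda_{2L}}
\ee
for all solutions in $\Lambda_{2L}$. Fix $K$ and $p>0$, and let $E$ be uniformly distributed in $[\epsilon/2,\epsilon]$, independently of $H$. Then $\xi(\epsilon)$ is the least integer $L\ge r$ with
\be
\PP\{\tau_L(\zeta E)>\epsilon^K\}\le p. \label{xi}
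\ee
The choice $\zeta=1$ gives the localization length at real energies, and $\zeta=\ie$ gives the decay length at imaginary energies. Subsection \ref{green} shows that, up to a logarithm, $\xi$ is at most the usual decay length of the Green's function.

\head{Criticality.} The band centre is {\it localized} if there are $m,\eta_0>0$ such that, almost surely, $H\psi=0$ has no polynomially bounded solution $\psi\ne0$ and
\be
\sup_{0<\eta\le\eta_0}\|G(\ie\eta;x,0)\|\le C_H\,e^{-m|x|},\qquad C_H<\infty. \label{loc}
\ee
Otherwise it is called {\it critical}. This includes the metallic case.

\head{Theorem 1.} There are positive constants $K_0,p_1,\epsilon_0,c$, depending only on $d$, with the following property. Let $K\ge K_0$, $p\le p_1$ and $\zeta\in\{1,\ie\}$. If $\xi(\epsilon)^dN^*(2\epsilon)\le c$ for a single $\epsilon\le\epsilon_0$, then the band centre is localized and $\xi(\epsilon')\le|\ln\epsilon'|^{1+o(1)}$ as $\epsilon'\to0$. Hence at a critical band centre
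\be
\xi(\epsilon)^d\,N^*(2\epsilon)\ge c\qquad\mbox{for all }\epsilon\le\epsilon_0. \label{main}
\ee
In particular, if $N=\epsilon^{1+\mu+o(1)}$ with $\mu>-1$ and $\xi=\epsilon^{-\nu+o(1)}$, then either the band centre is localized and $\nu=0$, or
\be
\mu\le d\nu-1. \label{ineq}
\ee

The theorem is proved in section 2. Section 3 shows that (\ref{ineq}) is attained in every dimension, and section 4 returns to the systems of \cite{W10}.

\section{Short-Range Ensembles In $d$ Dimensions}

\subsection{Relation to the Green's function\label{green}}

Let $\psi$ be a solution in $\Lambda_{2L}$. Then $f=(H-z)\chi_{2L}\psi$ is supported in the layer $2L-r<|y|\le2L+r$, and $\|f\|\le2\|\psi\|_{\Lambda_{2L}}$ for $|z|\le1$. For non-real $z$ and almost all real $z$ one has $\chi_{2L}\psi=G(z+\ie0)f$. Thus $\tau_L(z)\le2\sum\|G(z+\ie0;x,y)\|$, summed over $x\in\Lambda_L$ and $y$ in the layer.

Suppose that for fixed $0<s\le1$ and $a$, on average over $E$,
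\be
\EE\|G(\zeta E+\ie0;x,y)\|^s\le\epsilon^{-a}e^{-s|x-y|/\xi_G},\qquad\xi_G\ge1.
\ee
Markov's inequality gives $\xi(\epsilon)\le C\xi_G\ln(\xi_G/\epsilon)$. At a critical band centre, (\ref{ineq}) therefore also holds for the exponent of $\xi_G$.

\subsection{Continuation to the band centre}

Decay at energies of order $\epsilon$ carries over to $E=0$ if the cube holds little spectral weight near zero.

\head{Lemma 1.} There is an absolute constant $c_1>0$ such that, if $\epsilon\le1/2$ and $\|P_{2\epsilon}\chi_{2L}\|\le1/400$, then for all $|z|\le\epsilon$
\be
\ln\tau_L(z)\le\ln\frac{280}\epsilon+c_1\,\frac2\epsilon\int_{\epsilon/2}^\epsilon\ln\tau_L(\zeta E)\,dE. \label{cont}
\ee

\head{Proof.} Restricting $H$ to the cube could create edge states. We therefore keep the exterior and make it absorbing. Put $\eta=\epsilon/20$ and
\be
H_z=H-z\chi_{2L}-\ie\eta(1-\chi_{2L})=(H-\ie\eta)\left[1-(z-\ie\eta)G(\ie\eta)\chi_{2L}\right].
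\ee
Splitting with $P_{2\epsilon}$ gives $\|G(\ie\eta)\chi_{2L}\|\le1/(400\eta)+1/(2\epsilon)=0.55/\epsilon$. For $|z|<3\epsilon/2$ we have $|z-\ie\eta|\le1.55\epsilon$. So $H_z^{-1}$ is analytic in this disc, with norm at most $140/\epsilon$. Let
\be
T(z)=\frac\epsilon{140}\,\chi_LH_z^{-1}(1-\chi_{2L-r}).
\ee
If $f$ vanishes on $\Lambda_{2L-r}$, then $H_z^{-1}f$ is a solution in $\Lambda_{2L}$. Conversely, every solution obeys $\chi_{2L}\psi=H_z^{-1}f$ with the $f$ of subsection \ref{green}. Hence
\be
\|T(z)\|\le\tau_L(z)\le\frac{280}\epsilon\|T(z)\|. \label{two}
\ee

Let $F\not\equiv0$ be a matrix element of $T$ between unit vectors. Since $|F|\le1$, the function $-\ln|F|$ is the sum of a non-negative harmonic function and of the Green's functions $g(\cdot,a)$ of the disc at the zeros $a$ of $F$. Each term, evaluated at any $|z|\le\epsilon$, is at least $c_1$ times its mean over the segment $\zeta[\epsilon/2,\epsilon]$. For the harmonic part and for $|a|>5\epsilon/4$ this is Harnack's inequality. For $|a|\le5\epsilon/4$, $g(z,a)$ is bounded below and the mean of $g(\cdot,a)$ is bounded above, both by absolute constants. Summing the terms and using (\ref{two}) yields (\ref{cont}). $\square$

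\subsection{Renormalization of cells}

The next step is a multiscale induction of the type of \cite{FS,Spencer,vDK}. It is needed twice, so we state it generally. Let each cube carry a random set of functions, called solutions, which are also solutions in every subcube. Let $\|\psi\|_\Lambda^2=\sum_{x\in\Lambda}e_x(\psi)$ with some $e_x\ge0$. The cube $\Lambda_L(x)$ is {\it $\gamma$-insulating} if all solutions in $\Lambda_{2L}(x)$ obey
\be
\|\psi\|_{\Lambda_L(x)}\le3^{-d/2}\gamma\,\|\psi\|_{\Lambda_{2L}(x)}.
\ee
It is {\it $\gamma$-resonant} unless all solutions in $\Lambda_{6L}(x)$ obey
\be
\|\psi\|_{\Lambda_{4L}(x)}\le4^{-d}\gamma^{-1}\|\psi\|_{\Lambda_{6L}(x)\setminus\Lambda_{4L}(x)}.
\ee
We assume translation invariance in law. We also assume that two cubes with centres at distance at least $4L$ are insulating independently. Put
\be
Y_k=40\cdot2^k,\quad b_k=\prod_{j<k}Y_j,\quad n_k=\prod_{j<k}(Y_j-10),\quad L_k=b_kL_0,\quad\gamma_k=\gamma^{n_k}.
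\ee
Then $n_k\ge b_k/2$, and $n_k\le3b_k/4$ for $k\ge1$. Let $p_0=\frac12320^{-2d}$ and $c_0=\frac12p_0640^{-d}$.

\head{Lemma 2.} Let $\gamma\le240^{-d/2}$, and let $\Lambda_{L_0}$ be $\gamma$-insulating with probability at least $1-p_0$. Suppose that for all $k<k^*\le\infty$
\be
h_k:=\PP\{\Lambda_{L_k}\mbox{ is $\gamma_k$-resonant}\}\le c_08^{-dk}. \label{hk}
\ee
(a) For finite $k\le k^*$ and integer $J\ge1$, with probability at least $1-(4J)^d4^{-dk}$, all solutions in $\Lambda_{2JL_k}$ obey
\be
\|\psi\|_{\Lambda_{JL_k}}\le(2J)^{d/2}\gamma_k^J\,\|\psi\|_{\Lambda_{2JL_k}}.
\ee
(b) If $k^*=\infty$, then almost surely, for all large $|x|$, all solutions in $\Lambda_{3|x|/4}(x)$ obey
\be
e_x(\psi)^{1/2}\le\gamma^{|x|/(5L_0)}\|\psi\|_{\Lambda_{2|x|}}. \label{decay}
\ee

\head{Proof.} Consider one step and drop the index $k$. Let $\psi$ be a solution in $\Lambda_{2YL}$. For $y\in L\ZZ^d$ put $v(y)=\|\psi\|_{\Lambda_L(y)}$, and let $W(s)=\max_{|y|\le sL}v(y)$. If the cube at $y$ is insulating, then covering its double by $3^d$ cubes gives
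\be
v(y)\le\gamma\max_{|y'-y|\le L}v(y'). \label{step}
\ee
Suppose that none of the cubes with $|y|\le(2Y-2)L$ is resonant, and that no two non-insulating ones have centres at distance $4L$ or more. Then all non-insulating centres lie within $3L$ of one of them, say $y_0$.

For $Y-1\le s\le2Y-2$, (\ref{step}) gives $W(s)\le\gamma W(s+1)$, unless $W(s)>0$ is attained at a non-insulating centre $y$. That requires $s\ge|y_0|/L-3$. It is also impossible for $s\ge|y_0|/L+6$. Indeed, the shell $\Lambda_{6L}(y_0)\setminus\Lambda_{4L}(y_0)$ is covered by at most $11^d$ insulating cubes with centres at distance $5L$ from $y_0$, so that
\be
v(y)\le\|\psi\|_{\Lambda_{4L}(y_0)}\le4^{-d}\gamma^{-1}11^{d/2}\gamma\,W(s)<W(s).
\ee
So at most nine values of $s$ are exceptional, and for these we use $W(s)\le W(s+1)$. It follows that
\be
\|\psi\|_{\Lambda_{YL}}\le(2Y)^{d/2}W(Y-1)\le(2Y)^{d/2}\gamma^{Y-9}\|\psi\|_{\Lambda_{2YL}}.
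\ee
Since $\gamma_k\le(6Y_k)^{-d/2}$, the cube $\Lambda_{L_{k+1}}$ is $\gamma_{k+1}$-insulating. The probability $g_k$ that $\Lambda_{L_k}$ is not $\gamma_k$-insulating therefore obeys
\be
g_{k+1}\le(4Y_k)^{2d}g_k^2+(4Y_k)^dh_k.
\ee
By induction $g_k\le p_04^{-dk}$.

Part (a) is the same computation with $J$ in place of $Y$ and with all cubes insulating.

For (b), the Borel-Cantelli lemma shows that for large $k$ all cubes with centres in $L_k\ZZ^d\cap\Lambda_{20L_{k+1}}$ are $\gamma_k$-insulating. For $10L_k\le|x|<10L_{k+1}$, start from a centre next to $x$ and apply (\ref{step}) $j=\lfloor|x|/(2L_k)\rfloor$ times. Only sites within $0.7|x|$ of $x$ are involved, and $jn_k\ge|x|/(5L_0)$. $\square$

\subsection{The scaling inequality}

The resonance probability is usually controlled by a Wegner estimate \cite{W81}, which needs regular disorder. Here $N$ itself suffices. Since $\|P_t\chi_L\|^2\le{\rm tr}\,\chi_LP_t\chi_L$,
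\be
\PP\{\|P_t\chi_L\|>a\}\le a^{-2}|\Lambda_L|\,N(t). \label{markov}
\ee
Suppose $\|P_t\chi_{5L}\|\le1/2$ and $|{\rm Re}\,z|\le t/4$. Every $f$ supported in $\Lambda_{5L}$ obeys $\|Hf\|\ge t\|(1-P_t)f\|\ge\frac{\sqrt3}2t\|f\|$, and hence
\be
\|(H-z)f\|\ge\|(H-{\rm Re}\,z)f\|\ge\tfrac t2\|f\|. \label{gap}
\ee
For a solution in $\Lambda_{6L}$ take $f=\chi_{5L}\psi$. Then $(H-z)f=[H,\chi_{5L}]\psi$, whose norm is at most $\|\psi\|_{\Lambda_{6L}\setminus\Lambda_{4L}}$. So the cube is not $\gamma$-resonant if $t=2\cdot4^d\gamma$.

\head{Proof of Theorem 1.} Take $L_0=\xi(\epsilon)$, $\gamma=\epsilon^4$, $e_x=|\psi(x)|^2$ and $t_k=2\cdot4^d\gamma_k$. As solutions we admit those at all energies of a set $Z$ in the disc $|z|\le\epsilon$, with $|{\rm Re}\,z|\le t_k/4$ on $Z$ for $k<k^*$. Whether $\Lambda_L(x)$ is insulating depends only on the rows of $H$ in $\Lambda_{2L-r}(x)$, so the independence assumption holds.

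By (\ref{xi}), with probability at least $1-2p$ we have $\tau_{L_0}(\zeta E)\le\epsilon^K$ for at least half of the energies $E$. By (\ref{markov}), the hypothesis of Lemma 1 fails with probability at most $400^25^dc$. Outside these two events, $\tau_{L_0}(z)\le280\,\epsilon^{c_1K/2-1}$ for all $|z|\le\epsilon$. Choose $K_0=12/c_1$ and $p_1=p_0/4$, and take $c$ and $\epsilon_0$ small. Then $\Lambda_{L_0}$ is $\gamma$-insulating with probability at least $1-p_0$.

Next, $t_k\le(2\epsilon)^{b_k}$, so $N(t_k)\le b_k^{-d-1}N^*(2\epsilon)$. By (\ref{markov}),
\be
h_k\le\PP\{\|P_{t_k}\chi_{5L_k}\|>\tfrac12\}\le4(11L_k)^dN(t_k)\le4\cdot11^dc/b_k. \label{hbound}
\ee
As $b_k$ grows faster than exponentially, (\ref{hk}) holds for small $c$. Thus Lemma 2 applies, and we use it for two sets $Z$.

First take $Z=\ie[0,\epsilon]$ and $k^*=\infty$. By (\ref{decay}) a polynomially bounded solution of $H\psi=0$ is square summable. It then vanishes almost surely, because $N^*<\infty$ implies $N(0)=0$.

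Now let $\psi$ be a column of $G(\ie\eta;\cdot,0)$, $0<\eta\le\epsilon$. By (\ref{decay}), $|\psi(x)|\le\gamma^{|x|/(5L_0)}\|\psi\|$ beyond a random radius which does not depend on $\eta$. It remains to bound $\|\psi\|$. By (\ref{hbound}) and Borel-Cantelli, (\ref{gap}) holds with $t=t_k$, $L=L_k$ for all large $k$. Applied to $\chi_{5L_k}\psi$ it gives
\be
\tfrac12t_k\|\chi_{5L_k}\psi\|\le1+\|(1-\chi_{5L_k-r})\psi\|.
\ee
The last norm is at most $CL_k^d\gamma^{b_k}\|\psi\|$, whereas $t_k\ge\gamma^{3b_k/4}$. For one large $k$, independent of $\eta$, we obtain $\|\psi\|\le2/t_k+\frac12\|\psi\|$. This proves (\ref{loc}).

Second, for small $\epsilon'$ take $Z=\{|z|\le\epsilon'\}$, and let $k^*$ be the first $k$ with $t_k<4\epsilon'$. Then $\gamma_{k^*}<\epsilon'$, and $k^*\to\infty$ as $\epsilon'\to0$. Lemma 2(a) with $J=\lceil K\rceil+1$ gives $\xi(\epsilon')\le JL_{k^*}$. Finally $b_{k^*-1}\le C|\ln\epsilon'|$ and $b_{k^*}=b_{k^*-1}^{1+o(1)}$. $\square$

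\section{Ziman's Model In $d$ Dimensions}

\subsection{Model and exponents}

Fix an even integer $\kappa>d/2$ and let $A=(-\Delta/4d)^{\kappa/2}$, with $\Delta$ the lattice Laplacian. For $d\le3$ one may take $\kappa=2$. Let $V$ be diagonal, with independent entries in $(0,1]$ and $\PP\{V_x\le v\}=v^{2\beta}$, $0<\beta<1$. The chiral ensemble is
\be
H=\begin{pmatrix}0&VA\\AV&0\end{pmatrix}.
\ee
If $H\psi=z\psi$ with $\psi=(\psi_1,\psi_2)$, then $u=V\psi_1$ obeys
\be
A^2u=z^2Mu,\quad M=V^{-2},\qquad\psi_2=Au/z,\quad\psi_1=VA^2u/z^2. \label{plate}
\ee
For $d=\kappa=2$ this describes a thin plate with heavy-tailed masses.

\head{Theorem 2.} Let $K\ge K_0$, $p\le p_1$ and
\be
\nu=\frac{2\beta}{d+(2\kappa-d)\beta}. \label{nu}
\ee
The band centre is critical, and for small $\epsilon$
\be
N(\epsilon)\asymp\epsilon^{d\nu},\qquad c\,\epsilon^{-\nu}\le\xi(\epsilon)\le C\epsilon^{-\nu}|\ln\epsilon|.
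\ee
The upper bound on $\xi$ holds at real energies for $\beta\le\beta_0(d,\kappa)$, with some $\beta_0>0$, and at imaginary energies for all $\beta$. In these cases $\mu=d\nu-1$.

\medskip
Ziman's chain is the case $d=\kappa=1$, with $A$ a first difference and $2\beta=1-\alpha$. There (\ref{nu}) reduces to his value $2(1-\alpha)/(3-\alpha)$.

Criticality is immediate: $(V^{-1},0)$ is a zero mode, and it is polynomially bounded by Borel-Cantelli. The lower bound on $\xi$ follows from Theorem 1 once $N$ is known. It remains to estimate $N$ and to bound $\xi$ from above.

Put $\ell=\epsilon^{-\nu}$. For $\epsilon/2\le|z|\le\epsilon$ define the scaled masses $m_x=|z|^2\ell^{2\kappa-d}M_x$. By (\ref{nu}),
\be
\PP\{m_x>t\}=\min\left(1,(|z|/\epsilon)^{2\beta}\ell^{-d}t^{-\beta}\right). \label{tail}
\ee
We need two inequalities for finitely supported $f$. Tile the lattice by cubes $Q$ of side $h$ and choose any $x_Q\in Q$. Then
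\begin{align}
h^d|f(x)|^2&\le C\left(\|f\|^2+h^{2\kappa}\|Af\|^2\right), \label{sob}\\
\|f\|^2&\le4h^d\sum_Q|f(x_Q)|^2+Ch^{2\kappa}\|Af\|^2. \label{pin}
\end{align}
The first is the Cauchy-Schwarz inequality in Fourier space, using $2\kappa>d$. For the second, extend $f$ to a function $\tilde f$ on $\mathbb R^d$ with Fourier support in the Brillouin zone. The Sobolev-Poincar\'e inequality in each cube gives
\[
h^d\sum_Q\max_Q|f-f(x_Q)|^2\le C\sum_{j=1}^\kappa h^{2j}\|\nabla^j\tilde f\|^2\le\tfrac14\|f\|^2+Ch^{2\kappa}\|Af\|^2,
\]
and (\ref{pin}) follows. In particular $\|f\|\le CL^\kappa\|Af\|$ if $f$ is supported in $\Lambda_{6L}$.

\subsection{Density of states}

The two blocks of $H^2$ have the same moments per site. So $N(\epsilon)$ is twice the number per site of non-positive eigenvalues of $A^2-\epsilon^2M$, which may be counted on functions supported in a large cube. Take $|z|=\epsilon$ and write
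\be
A^2-\epsilon^2M=(A^2+\ell^{-2\kappa})-U,\qquad U=\epsilon^2M+\ell^{-2\kappa}.
\ee
The diagonal element $D$ of $(A^2+\ell^{-2\kappa})^{-1}$ is at most $C\ell^{2\kappa-d}$, and restriction to the cube only lowers it. Each site with $DU_x\ge1$ contributes at most one eigenvalue. The other sites contribute at most the Birman-Schwinger trace $\sum DU_x$. By (\ref{tail}),
\be
N(\epsilon)\le C\,\EE\min(1,m_x+\ell^{-d})\le C\ell^{-d}.
\ee

Conversely, for any constant $C_1$, the central half of a cube of side $\ell$ contains a site with $m_x\ge C_1$ with probability bounded below. For large $C_1$, a smooth bump of width $\ell/8$ around that site makes the quadratic form negative. Bumps in different cubes do not couple, so $N(\epsilon)\ge c\ell^{-d}$.

\subsection{Localization length}

Fix $z=\zeta E$. We apply Lemma 2 to the functions $u$ which satisfy $A^2u=z^2Mu$ on $\Lambda_{L-\kappa}(x)$, taken as the solutions in $\Lambda_L(x)$, with
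\be
e_x(u)=\sum_{j=0}^\kappa\ell^{2j}|\nabla^ju(x)|^2.
\ee
Here $\nabla^j$ collects the lattice differences of order $j$. The norm over the whole lattice obeys $\tn f^2\asymp\|f\|^2+\ell^{2\kappa}\|Af\|^2$. The equation for $u$ belongs to the form
\be
q(g,f)=\ell^{2\kappa}\langle Ag,Af\rangle-\zeta^2\ell^d\sum_xm_x\overline{g(x)}f(x).
\ee
Call a cube {\it $s$-stable} if every $f\ne0$ supported in it has a finitely supported partner $g\ne0$ with $|q(g,f)|\ge s\tn g\,\tn f$. In this subsection constants depend only on $d$ and $\kappa$ unless indicated, and $\ell$ is large.

\head{Cutting off a solution.} Let $u$ be a solution in $\Lambda_{a+w}$, $w\ge\ell$. Let $\Theta$ be a cutoff which falls from 1 to 0 in the middle third of the shell $\Lambda_{a+w}\setminus\Lambda_a$, with $|\nabla^j\Theta|\le Cw^{-j}$. Since $q(\Theta g,u)=0$,
\be
q(g,\Theta u)=\ell^{2\kappa}\left(\langle Ag,[A,\Theta]u\rangle-\langle[A,\Theta]g,Au\rangle\right).
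\ee
By Leibniz' rule this is at most $C(\ell/w)\tn g\,\|u\|_{\Lambda_{a+w}\setminus\Lambda_a}$ in modulus. Hence, if $\Lambda_{a+w}$ is $s$-stable,
\be
\|u\|_{\Lambda_a}\le\frac{C\ell}{sw}\|u\|_{\Lambda_{a+w}\setminus\Lambda_a}. \label{cut}
\ee

\head{First scale.} Let $L_0=\lceil R\ell\rceil$ and $h=\lceil R^{1/(4\kappa)}\ell\rceil$, with $R$ a large constant. Consider real energies and $\beta\le1/8$. Given $0<\theta<1$ and $m_*\ge1$, call a site heavy if $m_x\ge m_*$. We require three things:

\smallskip
(i) every tile of side $h$ meeting $\Lambda_{2L_0}$ contains a heavy site;

(ii) the heavy sites of $\Lambda_{2L_0}$ are more than $\theta\ell$ apart;

(iii) the other $m_x$ in $\Lambda_{2L_0}$ sum to at most $1/R$.
\smallskip

\noindent If $m_*^\beta\le2$, then by (\ref{tail}) these fail with probabilities at most
\be
CR^d\exp(-R^{d/(4\kappa)}/8),\qquad CR^d\theta^d,\qquad CR^{d+1}\beta m_*. \label{fail}
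\ee

Assume (i)--(iii), and let $f$ be supported in $\Lambda_{2L_0}$. Put $X=\ell^{2\kappa}\|Af\|^2$ and $S=\ell^d\sum_{\rm heavy}|f(x)|^2$. By (i) and (\ref{pin}),
\be
\tn f^2\le CR^{1/2}(X+S). \label{pinned}
\ee
The heavy sites enter $q$ with a negative sign. We reverse it by the choice of test function, a device known from problems with sign-changing coefficients \cite{BCZ}. By (ii) there is a sum $\phi$ of disjoint bumps of width $\theta\ell/3$ which equals $f$ at the heavy sites of $\Lambda_{2L_0}$, with $\ell^{2\kappa}\|A\phi\|^2$ and $\tn\phi^2$ at most $C_\theta S$. Take $g=f-2\phi$ and $m_*=4C_\theta+1$. Estimating the remaining sites by (iii) and (\ref{sob}), we get
\be
{\rm Re}\,q(g,f)\ge\tfrac12X+(2C_\theta+1)S-CR^{-1}\tn g\,\tn f.
\ee
Also $\tn g^2\le2\tn f^2+8C_\theta S$. Together with (\ref{pinned}), this shows that $\Lambda_{2L_0}$ is $cR^{-1/2}$-stable for large $R$.

Apply (\ref{cut}) to $100\kappa$ consecutive shells of equal width between $\Lambda_{L_0}$ and $\Lambda_{2L_0}$. Each gains a factor $CR^{-1/2}\le R^{-1/4}$. Hence $\Lambda_{L_0}$ is $\gamma$-insulating with $\gamma=R^{-24\kappa}$. Choosing in turn $R$ large, $\theta$ small and $\beta_0$ small makes the sum of (\ref{fail}) less than $p_0$.

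At imaginary energies the masses enter $q$ with a positive sign. Then (i) with $m_*=1$ and the choice $g=f$ suffice, for every $\beta$.

\head{Resonances.} Let $L=\lambda\ell$ with $\lambda\ge1$. On functions supported in $\Lambda_{6L}$ use the scalar product $(g,f)=\ell^{2\kappa}\langle Ag,Af\rangle$. Then $\tn f^2\le C\lambda^{2\kappa}(f,f)$. At imaginary energies the cube is therefore always $c\lambda^{-2\kappa}$-stable.

At real energies $q(g,f)=(g,(1-B)f)$ with $B=\sum m_xB_x$. Each $B_x$ is positive, of rank one, and by (\ref{sob}) of norm at most $C\lambda^{2\kappa-d}$. If the spectrum of $B$ has distance at least $t$ from 1, the cube is $ct\lambda^{-2\kappa}$-stable.

For $t\le1/4$ split $B=B'+B''$, where $B''$ collects the $n$ sites with $m_x>t^2$. By (\ref{tail}) and Markov's inequality,
\be
\PP\{\|B'\|>t\}\le C\lambda^{2\kappa}t^{1-2\beta},\qquad\EE\,n^2\le C\lambda^{2d}t^{-4\beta}.
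\ee
Given these $n$ sites, their $\ln m_x$ are independent shifted exponential variables of rate $\beta$. The smallest of them has density at most $\beta n$ and is independent of the ratios of these masses. At fixed ratios, the at most $n$ non-zero eigenvalues of $B''$ are proportional to the smallest mass. So one of them lies within $2t$ of 1 with probability at most $Ct\,\EE\,n^2$.

For $\beta\le1/8$ the total is at most $C\lambda^{4\kappa}t^{1/2}$. Thus $\Lambda_{6L}$ fails to be $s$-stable with probability at most $C\lambda^{5\kappa}s^{1/2}$. By (\ref{cut}) with $a=4L_k$ and $w=2L_k$,
\be
h_k\le C(Rb_k)^{5\kappa}\gamma_k^{1/2}\le Cb_k^{5\kappa}R^{-\kappa b_k}.
\ee
For large $R$ this gives (\ref{hk}) for all $k$. At imaginary energies $h_k=0$ for large $R$.

\head{Return to $H$.} Let $k$ be maximal with $n_k\le|\ln\epsilon|$, and put $J=\lceil K'|\ln\epsilon|/n_k\rceil$ with a constant $K'$. Then $J\le(K'+1)Y_k$, so the exceptional probability in Lemma 2(a) is $O(2^{-dk})$ and tends to zero with $\epsilon$. Moreover $\gamma_k^J\le\epsilon^{K'}$, and $L=JL_k=O(\ell|\ln\epsilon|)$.

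Cover $\Lambda_{4L}$ by $7^d$ translates of $\Lambda_L$ whose doubles lie in $\Lambda_{5L}$. By (\ref{plate}), passing between the norms of $\psi$ and $u$ costs a factor $C\epsilon^{-2}\ell^\kappa$ in total. For large $K'$ we obtain $\tau_{3L}(z)\le\epsilon^K$ with probability tending to one, uniformly in $E\in[\epsilon/2,\epsilon]$. This proves Theorem 2. $\square$

\section{Comparison With Known Systems}

\subsection{Chains and two-dimensional systems}

Table \ref{tb} lists what (\ref{main}) yields for a critical short-range ensemble whose density of states has the published form. That form is taken as input and is not derived here.

\begin{table}[h]
\caption{Consequences of Theorem 1. In the first row $\xi$ exceeds the decay length by the factor $|\ln\epsilon|$ which comes from the threshold $\epsilon^K$ in (\ref{xi}).}
\label{tb}
\centering\small
\begin{tabular}{llll}\hline
System & density of states & bound & literature\\ \hline
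Dyson's chain \cite{Dyson} & $N\propto|\ln\epsilon|^{-2}$ & $\xi\ge c|\ln\epsilon|^2$ & decay length $|\ln\epsilon|$\\
Ziman, $|\alpha|<1$ \cite{Ziman} & $\mu=-\frac{1+\alpha}{3-\alpha}$ & $\nu\ge\frac{2(1-\alpha)}{3-\alpha}$ & equality\\
Ziman, $\alpha<-1$ & $\mu=0$ & $\nu\ge1$ & $\nu=\min(2,\frac{1-\alpha}2)$\\
spin quantum Hall \cite{GLR} & $\mu=1/7$ & $\nu\ge4/7$ & equality\\
chiral, $d=2$ \cite{Gade,MDH} & Gade singularity & $\xi\ge cN^{-1/2}$ & equality assumed\\ \hline
\end{tabular}
\end{table}

The last row concerns the first gap noted in \cite{W10}. Whatever happens beyond the cross-over to Wigner-Dyson behaviour, the localization length at real energies cannot be shorter than a constant times $N^{-1/2}$.

\subsection{Pseudogaps}

Let $\psi$ be a solution at $z=\ie\eta$ in $\Lambda_{s+r}$. The imaginary part of $\langle\chi_s\psi,H\psi\rangle=\ie\eta\|\psi\|_{\Lambda_s}^2$ comes only from bonds leaving $\Lambda_s$. Therefore
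\be
2\eta\|\psi\|_{\Lambda_s}^2\le\|\psi\|_{\Lambda_{s+r}}^2-\|\psi\|_{\Lambda_{s-r}}^2.
\ee
Iteration gives the Combes-Thomas bound \cite{CT}, $\xi(\epsilon)\le C|\ln\epsilon|/\epsilon$ for $\zeta=\ie$. By (\ref{main}), every critical band centre obeys $N^*(\epsilon)\ge c(\epsilon/|\ln\epsilon|)^d$, that is,
\be
\mu\le d-1.
\ee
Clean Dirac cones attain this bound, and any deeper pseudogap forces localization. This accounts for part of the second gap. Wires of classes C and CI, and those of classes AIII and CII with an even number of channels, have $\mu>0$ \cite{Titov}, so their band centre cannot be critical.

\subsection{The possible exponents}

Add to each site a decoupled pair of orbitals, joined by an independent hopping element $w_x\in(0,1]$ with $\PP\{w_x\le t\}=t^{1+\mu}$. This preserves chiral symmetry and adds $2\epsilon^{1+\mu}$ to $N$. For almost all energies it leaves $\tau_L$ unchanged, since solutions vanish on these orbitals in $\Lambda_L$.

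The pairs alone realize $\nu=0$ with any $\mu>-1$. Added to the ensembles of Theorem 2, they realize every $-1<\mu\le d\nu-1$, for all $\nu$ up to the value $\nu_0$ belonging to $\beta_0$. Hence for $\nu\le\nu_0$ the exponents allowed by Theorem 1 are exactly those which occur. In particular, equality in (\ref{ineq}) cannot be proved without a further hypothesis, such as some form of irreducibility.

\section{Conclusion}

For short-range ensembles with $\mu>-1$ the range $0<d\nu<1+\mu$ is forbidden. The inhomogeneous fixed points, $d\nu=1+\mu$, lie on one edge of this range, and the power laws with finite localization length lie on the other. Both edges are occupied in every dimension. Whether equality holds at real energies for the two-dimensional systems of Table \ref{tb} is not decided here.

\end{document}
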